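\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\gfq}{\mathbb{F}_q}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\fti}{\tilde f}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Triangular invariants of a vector and a covector:\\
a counting proof of the Bonnaf\'e--Kemper theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V=\gfq^n$, and let $G$ be the upper triangular subgroup $B_n$ of
$\GL_n(\gfq)$ or its unipotent part $U_n$. Bonnaf\'e and Kemper found
generators and relations for $\gfq[V\oplus V^*]^G$, which exhibit this ring as
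a complete intersection.

We give a short elementary proof of their theorem, including the explicit
relations and the minimality of the generators. It comes down to checking that
the leading exponents of the relations have product $|G|$. The proof also
yields a monomial basis of the invariant ring over
$\gfq[V]^G\otimes\gfq[V^*]^G$.
\end{abstract}

\section*{Introduction}

The invariants of $\GL_n(\gfq)$ on $V=\gfq^n$ form a polynomial ring
(Dickson~\cite{Dickson}), and so do those of the group $B_n$ of invertible
upper triangular matrices and of its unipotent part $U_n$ (see Mui~\cite{Mui}
and Smith~\cite{Smith}). On $V\oplus V^*$ there are also invariants that mix
the two summands. These were determined for $U_n$ and $B_n$ by Bonnaf\'e and
Kemper~\cite{BK}. Their theorem is the starting point of the work of Chen and
Wehlau~\cite{CW}, who settled the case of $\GL_n(\gfq)$.

To state it, let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be the standard basis of
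$V$ and its dual, and view $\gfq[V\oplus V^*]$ as the polynomial ring in these
$2n$ variables. Let $f_i$ and $f_i^*$ be the products over the $U_n$-orbits of
$x_i$ and of $y_{n+1-i}$, and put
\[
\fti_i:=f_i^{q-1},\qquad \fti_i^*:=(f_i^*)^{q-1},\qquad
u_j:=\sum_{l=1}^n x_l^{q^j}y_l,\qquad
u_{-j}:=\sum_{l=1}^n x_ly_l^{q^j}\qquad(j\ge0).
\]
Then \cite[Theorem~2.4]{BK} says:
{\em
\begin{enumerate}
\item For $n\ge2$, the ring $\gfq[V\oplus V^*]^{U_n}$ has a presentation with
generators $f_i$, $f_i^*$ $(1\le i\le n)$ and $u_j$ $(|j|\le n-2)$, and with
$2n-3$ explicit relations.
\item For $n\ge1$, the ring $\gfq[V\oplus V^*]^{B_n}$ has a presentation with
generators $\fti_i$, $\fti_i^*$ $(1\le i\le n)$ and $u_j$ $(|j|\le n-1)$, and
with $2n-1$ explicit relations.
\end{enumerate}
}
\noindent The full statement is Theorem~\ref{main} below.

The only earlier proof that we know of is the original one. It extracts the
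relations from a determinant identity and an evaluation of minors. It then
shows that they define a normal domain, using the Cohen--Macaulay property,
the unmixedness theorem, Serre's criterion, and two chains of eliminations for
each group.

None of these steps is needed here. The relations come from sums in which at
most one term is nonzero. They reduce every polynomial in
$u_{1-n},\dots,u_{n-1}$ to a combination of exactly $|G|$ monomials, with
coefficients invariant under $G\times G$. Since $|G|$ is also the degree of the
relevant field extension, these monomials turn out to be a basis of it. The
coordinates of an invariant in this basis have a denominator involving only the
$x_i$, and also one involving only the $y_i$, so they are polynomials. This
gives generators and relations at once, and for both groups together. The
results we quote are the classical description of $\gfq[V]^G$, unique
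factorization of polynomials, and Artin's theorem that $[L:L^H]=|H|$ for a
finite group $H$ of automorphisms of a field~$L$.

Several ingredients are borrowed. Besides the generators and relations
themselves, we take from~\cite{BK} the action of $G\times G$, the idea of
localizing once on each side, and the observation that each relation singles
out a power of one $u_j$. Proposition~\ref{denominators} is an explicit
instance of the well-known no-name lemma. For $\GL_n(\gfq)$, a sharper form of
it is deduced in~\cite{CW} from the theorem of Bonnaf\'e and Kemper, whereas we
argue in the opposite direction. Versions for invariant fields appear in Chen
and Wehlau~\cite{CW2} and, for arbitrary subgroups, in Han and
Zhang~\cite{HZ}. The matrix of our pairing~\eqref{bracket} also occurs
in~\cite{CW}, and the additive polynomials that we insert into it are classical
(see Wilkerson~\cite{Wilkerson}). Finally, comparing a number of module
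generators with a field degree is a standard device for secondary invariants
(see Derksen and Kemper~\cite{DK}), and monomial bases of the same shape as
ours were obtained for orthogonal groups and their Sylow subgroups by Campbell,
Shank and Wehlau~\cite{CSW}.

Section~\ref{sPrelim} contains the counting criterion, which holds for every
subgroup of $\GL_n(\gfq)$. In Section~\ref{sMain} we write down the relations
for $U_n$ and $B_n$ and carry out the count.

\section{Preliminaries}\label{sPrelim}

We abbreviate the two sets of variables by $x$ and $y$, and write
$S:=\gfq[V\oplus V^*]=\gfq[x,y]$. A matrix $\sigma\in\GL_n(\gfq)$ acts by
\[
\sigma\cdot x_l=\sum_{k=1}^n\sigma_{k,l}\,x_k,\qquad
\sigma\cdot y_l=\sum_{k=1}^n(\sigma^{-1})_{l,k}\,y_k .
\]
Since $q$th powers fix the matrix entries, the same formulas hold with
$x_l^{q^i}$ and $y_l^{q^j}$ in place of the variables. Hence the sums
\begin{equation}\label{usum}
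\sum_{l=1}^n x_l^{q^i}y_l^{q^j}=u_{i-j}^{q^{\min\{i,j\}}}\qquad(i,j\ge0),
\end{equation}
and in particular all $u_j$, are invariant under $\GL_n(\gfq)$.

In this section $G$ is any subgroup of $\GL_n(\gfq)$. Recall that when a finite
group acts on a polynomial ring, every fraction can be given an invariant
denominator, namely the product of the translates of its denominator.

\begin{prop}\label{denominators}
For each $h\in S^G$ there are nonzero $d\in\gfq[x]^G$ and $d'\in\gfq[y]^G$ with
\[
dh\in\gfq[x]^G[u_0,\dots,u_{n-1}]\qquad\text{and}\qquad
d'h\in\gfq[y]^G[u_{1-n},\dots,u_0].
\]
\end{prop}

\begin{proof}
The invariants $u_0,\dots,u_{n-1}$ are linear forms in $y$, and their
coefficients form the Moore matrix $\bigl(x_l^{q^{i-1}}\bigr)_{1\le i,l\le n}$.
Its determinant is nonzero, because the $n!$ monomials in the expansion are
distinct. So $\gfq(x)[y]$ is a polynomial ring over $\gfq(x)$ in
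$u_0,\dots,u_{n-1}$. Write $h$ in these variables. The group $G$ fixes $h$ and
the $u_j$, and it preserves $\gfq(x)$, so it fixes every coefficient. Take for
$d$ an invariant common denominator of the coefficients. Exchanging the roles
of $x$ and $y$ gives~$d'$.
\end{proof}

Let $G\times G$ act on $S$, the first factor on $x$ and the second on $y$, so
that the given action of $G$ is that of the diagonal. With indeterminates
$Z_j$, set
\[
N:=S^{G\times G}=\gfq[x]^G\otimes\gfq[y]^G,\qquad
P:=N[Z_{1-n},\dots,Z_{n-1}],
\]
and let $\phi\colon P\to S^G$ be the homomorphism of $N$-algebras with
$\phi(Z_j)=u_j$.

\begin{lemma}\label{count}
Let $I\subseteq\ker(\phi)$ be an ideal of $P$. Suppose that $P/I$ is generated
as an $N$-module by the classes of $b_1,\dots,b_m\in P$, where $m=|G|$. Then
$\phi$ is surjective, its kernel is $I$, and $\phi(b_1),\dots,\phi(b_m)$ is a
basis of $S^G$ over $N$.
\end{lemma}

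\begin{proof}
Put $L:=\gfq(x,y)$ and $L_0:=L^{G\times G}$. By Artin's theorem,
$[L^G:L_0]=|G|^2/|G|=m$. The hypothesis gives $\phi(P)=\sum_iN\phi(b_i)$, so by
Proposition~\ref{denominators} the $L_0$-span of the $\phi(b_i)$ contains
$S^G$. Every element of $L^G$ can be written with denominator in $N$, and its
numerator then lies in $S^G$. Hence the $m$ elements $\phi(b_i)$ span $L^G$
over $L_0$, and therefore form a basis. In particular they are linearly
independent over $N$, which shows that $\ker(\phi)=I$.

Now let $h\in S^G$, and write $h=\sum_i\lambda_i\phi(b_i)$ with
$\lambda_i\in L_0$. For $d$ and $d'$ as in Proposition~\ref{denominators}, both
$dh$ and $d'h$ lie in $\sum_iN\phi(b_i)$. Comparing coordinates, we get
$d\lambda_i\in N$ and $d'\lambda_i\in N$. So the denominator of $\lambda_i$ in
lowest terms divides both $d\in\gfq[x]$ and $d'\in\gfq[y]$, and must be
constant. Thus $\lambda_i\in S\cap L_0=N$, as required.
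\end{proof}

\section{The invariants of $U_n$ and $B_n$}\label{sMain}

To treat both groups together, let $(G,e)$ be either $(U_n,1)$ or $(B_n,q-1)$.
Then
\[
|G|=e^nq^{n(n-1)/2}.
\]

\paragraph{The invariants.}
For $0\le s\le n$ and an indeterminate $T$, put
\[
D_s(T):=\prod_{v\in\gfq x_1+\dots+\gfq x_s}(T+v),\qquad
D_s^*(T):=\prod_{v\in\gfq y_n+\dots+\gfq y_{n+1-s}}(T+v).
\]
Here and below, a star denotes the substitution $x_i\mapsto y_{n+1-i}$. We have
$D_0=D_0^*=T$, and
\[
f_k=D_{k-1}(x_k),\qquad f_{n+1-k}^*=D_{n-k}^*(y_k)\qquad(1\le k\le n).
\]
The classical result that we need is that $\gfq[x]^G$ is a polynomial ring in
$f_1^e,\dots,f_n^e$ (see \cite[Proposition~5.5.6]{Smith} or
\cite[Section~4.5, Example~2]{NS}). As $G$ acts on $y_n,\dots,y_1$ through the
same group of matrices as on $x_1,\dots,x_n$, it follows that
\begin{equation}\label{classical}
N=\gfq\bigl[f_1^e,\dots,f_n^e,(f_1^*)^e,\dots,(f_n^*)^e\bigr],
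\end{equation}
and $P$ is a polynomial ring over $\gfq$ in $4n-1$ variables.

By a \emph{$q$-polynomial} we mean a polynomial of the form
$\sum_ia_iT^{q^i}$. It defines an $\gfq$-linear map. If $D_{s-1}$ is a
$q$-polynomial, then
\begin{equation}\label{recursion}
D_s=\prod_{\alpha\in\gfq}D_{s-1}(T+\alpha x_s)
=\prod_{\alpha\in\gfq}(D_{s-1}+\alpha f_s)=D_{s-1}^q-\fti_sD_{s-1}.
\end{equation}
By induction, $D_s$ is a monic $q$-polynomial of degree $q^s$, and its other
coefficients are polynomials in $\fti_1,\dots,\fti_s$ without constant term.
The starred statements hold as well.

\paragraph{The relations.}
For $q$-polynomials $g=\sum_ia_iT^{q^i}$ and $h=\sum_jb_jT^{q^j}$ in $N[T]$ of
degree at most $q^{n-1}$, define
\begin{equation}\label{bracket}
\langle g,h\rangle:=\sum_{i,j}a_ib_jZ_{i-j}^{q^{\min\{i,j\}}}\in P .
\end{equation}
This pairing is $N$-bilinear, and~\eqref{usum} gives
\[
\phi\bigl(\langle g,h\rangle\bigr)=\sum_{l=1}^ng(x_l)h(y_l).
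\]
We apply this to
\[
W_k:=\langle D_{k-1},D_{n-k}^*\rangle\quad(1\le k\le n),\qquad
Q_k:=\langle D_k,D_{n-k}^*\rangle\quad(1\le k\le n-1).
\]
Since $D_s(x_l)=0$ for $l\le s$ and $D^*_{n-k}(y_l)=0$ for $l>k$, only the term
$l=k$ survives in $\phi(W_k)$, and no term survives in $\phi(Q_k)$. Thus
\begin{equation}\label{values}
\phi(W_k)=f_kf_{n+1-k}^*\qquad\text{and}\qquad\phi(Q_k)=0.
\end{equation}

The relations of~\cite{BK} can now be written as follows. For $G=B_n$ they are
\[
\tilde R_k:=W_k^{q-1}-\fti_k\fti^*_{n+1-k}\quad(1\le k\le n),\qquad
\tilde R_k^+:=(-1)^{n+1}Q_k\quad(1\le k\le n-1),
\]
and for $G=U_n$ they are
\begin{align*}
R_k&:=W_k-f_kf^*_{n+1-k}&&(1\le k\le n),\\
R_k^+&:=\langle D_{k-1}^q,D^*_{n-k}\rangle-f_k^qf^*_{n+1-k}&&(1\le k\le n-1),\\
R_k^-&:=\langle D_{k-1},(D^*_{n-k})^q\rangle-f_k(f^*_{n+1-k})^q&&(2\le k\le n).
\end{align*}
By~\eqref{recursion} and bilinearity, the following identities hold in $P$:
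\begin{equation}\label{exchange}
R_k^+=Q_k+\fti_kR_k,\qquad R_k^-=Q_{k-1}+\fti^*_{n+1-k}R_k.
\end{equation}

\begin{rem}
To see that these are exactly the polynomials of~\cite{BK}, expand the
recursion~\eqref{recursion} starting from $D_0=T$. If the second summand is
chosen at the steps $j_1<\dots<j_{s-t}$, then step $j_l$ is followed by
$t+l-j_l$ steps at which a $q$th power is taken. So
\[
D_s=\sum_{t=0}^s(-1)^{s-t}c_{s,t}T^{q^t}\qquad\text{with}\qquad
c_{s,t}=\sum_{1\le j_1<\dots<j_{s-t}\le s}\ \prod_{l=1}^{s-t}
\fti_{j_l}^{\,q^{t+l-j_l}},
\]
and hence
\[
W_k=\sum_{i=0}^{k-1}\sum_{j=0}^{n-k}(-1)^{i+j+n+1}
c_{k-1,i}\,c^*_{n-k,j}\,Z_{i-j}^{q^{\min\{i,j\}}}.
\]
Passing from $D_{k-1}$ to $D_{k-1}^q$ replaces $c_{k-1,i}$ by its $q$th power
and $i$ by $i+1$ in the last factor, and likewise on the starred side. Together
with $Q_k=\langle D_{k-1}^q,D_{n-k}^*\rangle-\fti_kW_k$, this gives the five
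double sums displayed in~\cite[Section~2]{BK}.
\end{rem}

\paragraph{Main result.}

\begin{theorem}[Bonnaf\'e and Kemper]\label{main}\leavevmode
\begin{enumerate}
\item For $n\ge2$ we have
\[
\gfq[V\oplus V^*]^{U_n}
=\gfq[f_1,\dots,f_n,f_1^*,\dots,f_n^*,u_{2-n},\dots,u_{n-2}].
\]
For $n\ge3$, the ideal of relations among these $4n-3$ invariants is generated
by the $2n-3$ elements
\begin{equation}\label{relsU}
R_1^+,\qquad R_2,\dots,R_{n-1},\qquad R_3^-,\dots,R_n^-,
\end{equation}
and for $n=2$ it is generated by
\begin{equation}\label{relU2}
Z_0^q-(f_1f_1^*)^{q-1}Z_0-f_1^qf_2^*-(f_1^*)^qf_2 .
\end{equation}
\item For $n\ge1$ we have
\[
\gfq[V\oplus V^*]^{B_n}
=\gfq[\fti_1,\dots,\fti_n,\fti_1^*,\dots,\fti_n^*,u_{1-n},\dots,u_{n-1}].
\]
The ideal of relations among these $4n-1$ invariants is generated by the $2n-1$
elements $\tilde R_1,\dots,\tilde R_n$ and
$\tilde R_1^+,\dots,\tilde R_{n-1}^+$.
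\end{enumerate}
Both rings are complete intersections. Both sets of generating invariants are
minimal, with the exception of \textup{(b)} for $q=2$.
\end{theorem}

The count behind the proof can already be seen for small $n$.

\begin{ex}\label{small}
For $n=2$ we have
\[
W_1=Z_{-1}-\fti_1^*Z_0,\qquad
Q_1=Z_0^q-\fti_1Z_{-1}-\fti_1^*Z_1+\fti_1\fti_1^*Z_0,\qquad
W_2=Z_1-\fti_1Z_0 .
\]
By~\eqref{values}, the images of $W_1^e$, $Q_1$ and $W_2^e$ lie in $N$. This
lets us rewrite $u_{-1}^e$, $u_0^q$ and $u_1^e$, which leaves $e^2q=|G|$
monomials. For $n=3$ the corresponding exponents are $e,q,eq,q,e$, and for
$n=4$ they are $e,q,eq,q^2,eq,q,e$. Their products are again $|G|$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{main}]
$\bullet$ \emph{A presentation for both groups.} Let $I\subseteq P$ be the
ideal generated by
\begin{equation}\label{uniform}
W_k^e-(f_kf^*_{n+1-k})^e\quad(1\le k\le n)\qquad\text{and}\qquad
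Q_k\quad(1\le k\le n-1).
\end{equation}
By~\eqref{values}, $I\subseteq\ker(\phi)$. Give $Z_j$ the weight $q^{|j|}+1$,
and give the elements of $N$ the weight~$0$. The $(i,j)$-term
of~\eqref{bracket} then has weight $q^i+q^j$, so
\[
\langle D_a,D_b^*\rangle
=Z_{a-b}^{q^{\min\{a,b\}}}+(\text{terms of smaller weight}).
\]
For the $W_k$ we have $a+b=n-1$, and $j=a-b$ runs through $1-n,3-n,\dots,n-1$.
For the $Q_k$ we have $a+b=n$, and $j$ runs through $2-n,4-n,\dots,n-2$. In
both cases $\min\{a,b\}=\lfloor(n-|j|)/2\rfloor$. So for every $j$ with $|j|<n$,
one of the elements~\eqref{uniform} equals $Z_j^{m_j}$ plus terms of smaller
weight, where
\begin{equation}\label{exponents}
m_j:=q^{\lfloor(n-|j|)/2\rfloor}\cdot
\begin{cases}e&\text{if $n-j$ is odd,}\\ 1&\text{if $n-j$ is even.}\end{cases}
\end{equation}
By induction on the weight, the monomials $\prod_jZ_j^{a_j}$ with
$0\le a_j<m_j$ generate $P/I$ as an $N$-module. The factor $e$ occurs for $n$
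values of $j$. Moreover, $n-|j|$ runs through $1,\dots,n-1,n,n-1,\dots,1$, so
\[
\sum_{|j|<n}\Bigl\lfloor\frac{n-|j|}2\Bigr\rfloor
=\sum_{r=1}^n\Bigl(\Bigl\lfloor\frac r2\Bigr\rfloor
+\Bigl\lfloor\frac{r-1}2\Bigr\rfloor\Bigr)
=\sum_{r=1}^n(r-1)=\frac{n(n-1)}2 .
\]
The number of our monomials is therefore $e^nq^{n(n-1)/2}=|G|$. By
Lemma~\ref{count}, $\phi$ induces an isomorphism $P/I\cong S^G$. For $G=B_n$
this is statement~(b).

\medskip
$\bullet$ \emph{Removing two generators for $U_n$.} Let $G=U_n$ and $n\ge2$, so
that $I$ is generated by $R_1,\dots,R_n$ and $Q_1,\dots,Q_{n-1}$. Put
$P':=N[Z_{2-n},\dots,Z_{n-2}]$. In~\eqref{bracket}, the variables
$Z_{\pm(n-1)}$ arise only from a term $T^{q^{n-1}}$ in one argument and a term
$T$ in the other. In particular, $R_1-Z_{1-n}$ and $R_n-Z_{n-1}$ lie in $P'$,
so the natural map $P'\to P/(R_1,R_n)$ is an isomorphism. To prove~(a), it
thus suffices to check that the relations listed there lie in $P'$ and generate
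$I$ together with $R_1$ and $R_n$.

For $n=2$, Example~\ref{small} shows that~\eqref{relU2} equals
$Q_1+\fti_1R_1+\fti_1^*R_2$, which settles this case. For $n\ge3$, the
identities~\eqref{exchange} allow us to replace the generators
$Q_1,Q_2,\dots,Q_{n-1}$ of $I$ by $R_1^+,R_3^-,\dots,R_n^-$. The pairings in
$R_1^+$ and $R_n^-$ have one argument equal to $T^q$, which is neither $T$ nor
$T^{q^{n-1}}$. In the other elements of~\eqref{relsU}, both arguments have
degree at most $q^{n-2}$. So all of them lie in $P'$, and (a) follows.

\medskip
$\bullet$ \emph{The remaining assertions.} The ring $S^G$ has dimension $2n$,
since $S$ is integral over it. In both presentations the number of generators
exceeds the number of relations by $2n$, so $S^G$ is a complete intersection.

Let $\mathfrak m\subseteq P$ be the ideal generated by the $4n-1$ variables. A
redundant generator would give a relation with a nonzero linear term, so
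minimality follows if the listed relations lie in $\mathfrak m^2$.
For~\eqref{relU2} this is visible. In~\eqref{relsU} and in the $\tilde R_k^+$,
both arguments of each pairing are monic of degree at least $q$, with all other
coefficients in $\mathfrak m$. Each term of such a pairing lies in
$\mathfrak m^2$, and hence so do these relations. Finally,
$W_k\in\mathfrak m$ gives $\tilde R_k\in\mathfrak m^2$ if $q>2$. If $q=2$, then
$\tilde R_n$ expresses $u_{n-1}$ by the other generators in~(b).
\end{proof}

\paragraph{A module basis.}
In the first step of the proof, Lemma~\ref{count} also gave the following
normal form for invariants.

\begin{cor}
For $G=U_n$ or $G=B_n$, the ring $\gfq[V\oplus V^*]^G$ is a free module over
the polynomial ring~\eqref{classical}. A basis is formed by the products
$\prod_{|j|<n}u_j^{a_j}$ with $0\le a_j<m_j$, where $m_j$ is given
by~\eqref{exponents}.\qed
\end{cor}

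\begin{rem}
Let $e$ be any divisor of $q-1$, and let $G\subseteq B_n$ consist of the
matrices whose diagonal entries are $e$th roots of unity. A diagonal matrix
multiplies $f_k$ by its $k$th entry and $f^*_{n+1-k}$ by the inverse of that
entry, so \eqref{classical} for this group follows from the case of $U_n$. The
first step of the proof now applies unchanged. Hence $\gfq[V\oplus V^*]^G$ is a
complete intersection with the relations~\eqref{uniform}, and the corollary
holds for it too.
\end{rem}

\end{document}
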